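\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Step}{Step}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title[A priori bounds for critical systems]
{A Priori Bounds for Critical Elliptic Systems in Potential Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a Riemannian manifold of dimension $n\ge3$, and $A$ a field of
symmetric $p\times p$ matrices on $M$. We study the nonnegative solutions of
$$\Delta_gu_i+\sum_{j=1}^pA_{ij}(x)u_j=u_i^{2^\star-1}$$
when $A$ lies below the potential of the conformal Laplacian. For $n\ge5$ we
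prove local a priori bounds which persist under uniform perturbations of $A$.
Nothing is assumed on the energy, on the conformal class, or on the signs of
the coupling terms. We show that this statement is false when $n=3,4$. In
these dimensions we prove compactness for cooperative couplings and, when
$n=4$, pseudo-compactness for coercive systems with couplings of any sign.
\end{abstract}

\maketitle

\tableofcontents

Consider a smooth connected Riemannian manifold $(M,g)$ without boundary, of
dimension $n\ge3$, and an integer $p\ge1$. Denote by $M_p^s(\R)$ the space of
real symmetric $p\times p$ matrices. Given continuous maps
$A(\alpha):M\to M_p^s(\R)$ which converge locally uniformly to a map $A$ as
$\alpha\to+\infty$, we are concerned with the nonnegative solutions of
\begin{equation}\label{Sys}
\Delta_gu_i+\sum_{j=1}^pA^\alpha_{ij}(x)u_j=u_i^{2^\star-1},
\qquad i=1,\dots,p,
\end{equation}
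where $\Delta_g=-\mathrm{div}_g\nabla$ and $2^\star=2n/(n-2)$. With $S_g$ the
scalar curvature, set
$$Q=A-c_nS_g\,Id_p,\qquad c_n=\frac{n-2}{4(n-1)}.$$

Hebey's compactness theorem \cite[Theorem 9.1]{Heb1} deals with sequences of
solutions of \eqref{Sys} of bounded energy. It assumes that $M$ is compact and
conformally flat, that $\Delta_g+A$ is coercive, and that $A(\alpha)\to A$ in
$C^1$. Below the threshold $Q=0$ it covers two cases: either $Q$ is negative
definite, or the $Q_{ii}$ are negative and the off-diagonal entries of the
$A(\alpha)$ are nonpositive. The conclusion is compactness when $n\ge7$, and
pseudo-compactness, meaning nontrivial weak limits, when $n\ge4$. In the second
case compactness also holds for $n\ge4$ if the limit system is fully coupled.

We ask whether the negativity of $Q$ is by itself enough to bound all
solutions. The answer is yes exactly when $n\ge5$. Our main result, Theorem
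\ref{Main}, states that for $n\ge5$ no sequence of solutions of \eqref{Sys}
blows up at a point where $Q$ is negative on the nonzero vectors with
nonnegative entries. An even weaker integral condition suffices. We require no
energy bound, no conformal flatness, no coercivity and no sign for the coupling
terms, and $M$ need not be compact. When $n=3,4$, Theorem \ref{Example} gives
counterexamples on the sphere, even with bounded energy. Theorems \ref{Coop}
and \ref{Pseudo} give positive results in these two dimensions. Altogether,
each assertion of Hebey's theorem below the threshold holds on every compact
manifold and without an energy bound. We do not treat potentials above the
threshold, where the energy bound cannot be dropped even for $p=1$, by Chen,
Wei and Yan \cite{CWY} and V\'etois and Wang \cite{VW}.

Section \ref{Prel} contains the definitions and some elementary facts. In
Section \ref{Int} we prove the main tool, an integral estimate around one
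bubble which needs no information on the number or position of the others.
Section \ref{Mean} deduces that, seen from a given point, each component is
controlled in the mean by a single bubble. A suitable scale is selected in
Section \ref{Scale}, and the main theorem is proved in Section \ref{Cpt}.
Section \ref{Low} is devoted to dimensions three and four.

\section{Definitions and preliminary remarks}\label{Prel}

We set $m=(n-2)/2$ and $q=2^\star-1$, so that $mq=m+2$. A \emph{solution} of
\eqref{Sys} is a map $\cU=(u_1,\dots,u_p)$ with nonnegative components in
$W^{2,s}_{loc}$ for all $s<\infty$. Weak solutions in $W^{1,2}_{loc}$ have this
regularity, by the argument in \cite[Section 2]{Heb1}. For a sequence
$(\cU_\alpha)$ of solutions we write $w_\alpha$ for the sum of the components
of $\cU_\alpha$. The sequence \emph{blows up at $x_0$} if
$w_\alpha(y_\alpha)\to+\infty$ along a subsequence, for some $y_\alpha\to x_0$.
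As in \cite{Heb1}, a matrix is \emph{cooperative} if its off-diagonal entries
are nonnegative.

Let $\Delta=-\sum\partial_k^2$, let $B_R\subset\R^n$ be the ball of center $0$
and radius $R$, and let
$$U(z)=\Bigl(1+\frac{|z|^2}{n(n-2)}\Bigr)^{-m},\qquad
U_{\lambda,a}(z)=\lambda^{-m}U\Bigl(\frac{z-a}{\lambda}\Bigr).$$
Radial functions are also regarded as functions of $|z|$. By Caffarelli, Gidas
and Spruck \cite{CGS}, the nonnegative solutions of $\Delta V=V^q$ in $\R^n$
are $0$ and the $U_{\lambda,a}$, with $\lambda>0$ and $a\in\R^n$. We denote by
$\cP$ the set of nonzero maps $\cV=(V_1,\dots,V_p)$ whose components are such
solutions. For a matrix $T\in M_p^s(\R)$ we consider two conditions, the second
one only when $n\ge5$:

\medskip (N1) $\langle TX,X\rangle<0$ for all $X\in[0,+\infty)^p\setminus\{0\}$;

\medskip (N2) $\int_{\R^n}\langle T\cV,\cV\rangle\,dz<0$ for all $\cV\in\cP$.

\medskip\noindent{\bf Remark 1.1:} Condition (N1) holds if $T$ is negative
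definite, and also if the $T_{ii}$ are negative and $-T$ is cooperative.
Clearly (N1) implies (N2). The converse fails. Indeed, let
$\langle TX,X\rangle=-(X_1-bX_2)^2$ with $b>0$ and $b\ne1$. Then (N1) does not
hold, while (N2) does, because $bU_{\lambda,a}$ never solves $\Delta V=V^q$.

\medskip From now on we fix a sequence $(\cU_\alpha)$ of solutions and a point
$x_0$. We usually omit the index $\alpha$. Constants $C,c>0$ may depend on the
sequences under consideration, but not on $\alpha$, and $a\asymp b$ means that
$a=O(b)$ and $b=O(a)$. We write $d$ for the distance. We fix $r_0\in(0,1)$ such
that the ball $B_{x_0}(10r_0)$ is relatively compact and the injectivity radius
exceeds $10r_0$ at its points. A smooth orthonormal frame identifies the
tangent spaces over this ball with $\R^n$. For $x\in B_{x_0}(2r_0)$ and a
function $h$, we put
$$h^{x,\mu}(z)=\mu^mh(\exp_x(\mu z)),\qquad
\bar h(x,s)=s^{-n}\int_{B_x(s)}h\,dv_g,$$
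$$P(x,r)=\int_{B_x(r)}d(x,\cdot)^{2-n}w\,dv_g,\qquad P(x)=P(x,r_0).$$
By Fubini's theorem, if $h\ge0$ and $0\le t\le r\le r_0$, then
\begin{equation}\label{Fub}
\int_{B_x(r)}\max\bigl(t,d(x,\cdot)\bigr)^{2-n}h\,dv_g
\le C\int_t^{2r}s\,\bar h(x,s)\,ds .
\end{equation}

Summing the equations, we find $\Lambda>0$ such that, in $B_{x_0}(10r_0)$,
\begin{equation}\label{Super}
\Delta_gw+\Lambda w\ge\sum_iu_i^q\ge p^{1-q}w^q .
\end{equation}
Let $s\le2r_0$ and $q'=q/(q-1)$. Multiply \eqref{Super} by $\chi^{2q'}$, where
$\chi$ is a standard cutoff function equal to $1$ in $B_x(s)$ and supported in
$B_x(2s)$. We get $\int w^q\chi^{2q'}\le Cs^{-2}\int w\chi^{2q'-2}$. H\"older's
inequality then gives $\int_{B_x(s)}w^q\le Cs^{n-mq}$, and so
\begin{equation}\label{Morrey}
\bar w(x,s)\le Cs^{-m}\quad\hbox{for }x\in B_{x_0}(2r_0),\ 0<s\le2r_0 .
\end{equation}

We also use the classical selection argument of Schoen in the following form.

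\medskip (S) \emph{Let $h_\alpha\ge0$ be continuous, with
$t_\alpha^mh_\alpha(y_\alpha)\to+\infty$. There are $y^*\in B_y(t)$ and
$L_\alpha\to+\infty$ such that $h(y^*)\ge h(y)$, and $h\le2^mh(y^*)$ in
$B_{y^*}\bigl(L_\alpha h(y^*)^{-1/m}\bigr)$.}

\medskip\noindent One takes for $y^*$ a maximum point of $(t-d(y,\cdot))^mh$ in
$B_y(t)$.

Let $\cL=\Delta-qU^{q-1}$. Its kernel contains $Z_0=mU+z\cdot\nabla U$ and
$Z_k=\partial_kU$ for $1\le k\le n$. We call \emph{$i$-peak} a sequence
$(x_\alpha,\mu_\alpha)$, possibly defined only along a subsequence, such that
$x\to x_0$, $\mu\to0$, $u_i^{x,\mu}\to U$ locally uniformly, and
\begin{equation}\label{Orth}
\int_{B_1}(u_i^{x,\mu}-U)Z_k\,dz=0\quad\hbox{for }k=0,\dots,n .
\end{equation}

\begin{lem}\label{Peak}
If $y\to x_0$, $\nu\to0$ and $u_i^{y,\nu}\to U_{\lambda,a}$ locally uniformly,
then there is an $i$-peak $(x,\mu)$ with $\mu/\nu\to\lambda$ and
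$\nu^{-1}\exp_y^{-1}(x)\to a$. Moreover, any peak satisfies
\begin{equation}\label{Lower}
w^{x,\mu}\ge cU\quad\hbox{in }B_{r_0/\mu}.
\end{equation}
\end{lem}

\begin{proof}
Take $x=\exp_y(\nu a')$ and $\mu=\lambda'\nu$. The integrals in \eqref{Orth}
define continuous maps of $(\lambda',a')$, which converge locally uniformly to
a smooth map vanishing at $(\lambda,a)$. Its differential there is
$\lambda^{-1}$ times the Gram matrix of the $Z_k$ in $L^2(B_1)$, which is
invertible. Degree theory provides zeros
$(\lambda'_\alpha,a'_\alpha)\to(\lambda,a)$.

The Dirichlet Green's function of $\Delta_g+\Lambda$ in $B_{x_0}(5r_0)$ is at
least $cd^{2-n}$ for points of $B_{x_0}(4r_0)$. Since
$\int_{B_x(\mu)}u_i^q\ge c\mu^m$, \eqref{Lower} follows from \eqref{Super}.
\end{proof}

The next lemma is a form of the well-known nondegeneracy of $U$, for which see
Bianchi and Egnell \cite{BE}. We set $\omega(z)=(1+|z|^2)^{-(2n+1)/4}$. Then
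$\omega$ is integrable, and $U^q=o(\omega)$ at infinity.

\begin{lem}\label{Liou}
If $\int_{\R^n}\omega|\psi|\,dz<\infty$ and $\cL\psi=0$, then $\psi$ is a
linear combination of $Z_0,\dots,Z_n$.
\end{lem}

\begin{proof}
The function $\psi$ is smooth. Its coefficient $y(r)$ on a spherical harmonic
of degree $l$ solves a linear ODE whose solutions regular at $0$ form a line.
For $l=0$ and $l=1$ this line is spanned by $Z_0$ and by $y_1=-U'$,
respectively. Let $l\ge2$ and suppose $y\not\equiv0$. We may assume that $y>0$
for small $r$. From
$$\bigl(r^{n-1}y_1^2(y/y_1)'\bigr)'=\bigl(l(l+n-2)-(n-1)\bigr)r^{n-3}yy_1$$
we see that $y$ stays positive and that $r^{n-1}y_1^2(y/y_1)'\ge c$ for
$r\ge1$. As $y_1\asymp r^{1-n}$, it follows that $y\ge cr$ for large $r$. This
contradicts $\int\omega|\psi|<\infty$.
\end{proof}

\section{Integral estimates around a peak}\label{Int}

In this section $n\ge3$, $(x,\mu)$ is an $i$-peak, and $R=R_\alpha\to+\infty$
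satisfies $\mu R\le r_0$. We let $\hat g(z)=(\exp_x^*g)(\mu z)$. Integrals over
$B_R$ and $\partial B_R$ refer to $\hat g$, which is uniformly equivalent to
the Euclidean metric. For radial functions $\zeta$, the expansion of the volume
element in normal coordinates gives
$$\Delta_{\hat g}\zeta=\Delta\zeta+\mu^2\gamma\,z\cdot\nabla\zeta,\qquad
\gamma(z)=\frac{Ric_x(z,z)}{3|z|^2}+O(\mu|z|).$$
We define
$$v=u_i^{x,\mu},\qquad \phi=v-U,\qquad N=v^q-U^q-qU^{q-1}\phi,$$
$$f(z)=-\sum_jA^\alpha_{ij}(\exp_x(\mu z))\,u_j^{x,\mu}(z).$$
By convexity, $N\ge0$. This sign will replace all pointwise information away
from the peak. The $i$th equation in \eqref{Sys} becomes
\begin{equation}\label{Phi}
\Delta_{\hat g}\phi=qU^{q-1}\phi+N+\mu^2(f-\gamma\,z\cdot\nabla U).
\end{equation}
Let $G=U-U(R)$, and
$$\beta=|U'(R)|\int_{\partial B_R}v,\qquad
\beta_0=|U'(R)|\int_{\partial B_R}U\asymp R^{2-n}.$$
Multiplying \eqref{Phi} by $G$ and using Green's formula, we obtain
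\begin{equation}\label{Id}
\begin{split}
\beta-\beta_0+\int_{B_R}G(N+\mu^2f)
&=\int_{B_R}(U^q-qU^{q-1}G)\phi\\
&\quad+\mu^2\int_{B_R}\gamma\,(z\cdot\nabla U)\bigl(v-U(R)\bigr).
\end{split}
\end{equation}
Finally, with $f^-=\max(-f,0)$, we set
$$I(\rho)=\int_{B_\rho}(f^-+v+U)U,\qquad E=R^{2-n}+\mu^2I(R).$$
Note that $E\ge c\mu^2$. By \eqref{Lower}, for $\mu\rho\le r_0$,
\begin{equation}\label{IP}
I(\rho)\le C\int_{B_\rho}w^{x,\mu}U\le C\mu^{m-2}P(x,\mu\rho).
\end{equation}

\begin{thm}[Integral Estimate]\label{Key}
With the above notation,
$$\int_{B_R}\omega|\phi|+\beta+\int_{B_R}GN=O(E).$$
The sequence $\phi/E$ is relatively compact in $L^1_{loc}(\R^n)$. If
$\mu^2=o(E)$, then $\int_{B_R}U^q|\phi|=o(E)$.
\end{thm}

\begin{proof}
Put $\Theta=\int_{B_R}\omega|\phi|$ and $D=\beta+\int_{B_R}G(N+\mu^2|f|)$.
Since $|f|=f+2f^-$, identity \eqref{Id} gives
\begin{equation}\label{K1}
D\le C\int_{B_R}U^q|\phi|+CE .
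\end{equation}
Let $\zeta$ be the radial solution of $\Delta\zeta=\omega$ in $B_R$ which
vanishes on $\partial B_R$. We have
$\int_{B_\rho}\omega\,dz\le C\int_{B_\rho}U^q\,dz$ for all $\rho$. Hence
$|\zeta'|\le C|U'|$ and $0\le\zeta\le CG$. The function
$\phi_t=(\phi^2+t^2)^{1/2}$ satisfies
$\Delta_{\hat g}\phi_t\le|\Delta_{\hat g}\phi|$. Applying Green's formula to
$\phi_t$ and $\zeta$, and letting $t\to0$, we get
$$\int_{B_R}|\phi|\,(\omega+\mu^2\gamma\,z\cdot\nabla\zeta)
\le\int_{B_R}\zeta\,|\Delta_{\hat g}\phi|
+|\zeta'(R)|\int_{\partial B_R}|\phi| .$$
We use \eqref{Phi}, \eqref{K1}, and $|\phi|\le v+U$. This yields
$\Theta+D\le C\int_{B_R}U^q|\phi|+CE$. Because $U^q=o(\omega)$ at infinity,
there is a fixed $L$ such that
\begin{equation}\label{K2}
\Theta+D\le C\int_{B_L}|\phi|+CE .
\end{equation}

Let $K=\Theta+E$. On compact sets, $N=O(\phi^2)=o(|\phi|)$, and $f$ is bounded
in $L^1$ by \eqref{Morrey}. Thus $\phi/K$ and $\Delta_{\hat g}(\phi/K)$ are
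bounded in $L^1_{loc}$. By elliptic theory, $\phi/K$ is bounded in
$W^{1,1}_{loc}$, hence relatively compact in $L^1_{loc}$. Suppose that
$\mu^2=o(K)$. Then any limit $\psi$ satisfies $\cL\psi=0$ and
$\int\omega|\psi|\le1$, so that $\psi=0$ by Lemma \ref{Liou} and \eqref{Orth}.
In other words,
\begin{equation}\label{K3}
\mu^2=o(K)\quad\Longrightarrow\quad\phi/K\to0\ \hbox{ in }L^1_{loc}.
\end{equation}
If we had $E=o(\Theta)$ along a subsequence, \eqref{K2} and \eqref{K3} would
give $\Theta=o(\Theta)$. Hence $K\asymp E$, and $D=O(E)$ by \eqref{K2}. The
last assertion follows from \eqref{K3} and from $U^q=o(\omega)$.
\end{proof}

\begin{cor}\label{CorKey}
Let $(x,\mu)$ be an $i$-peak. For $0<\rho\le r_0/\mu$ and $0<r\le r_0$,
\begin{gather}
\rho^{1-n}\int_{\partial B_\rho}v\le C\bigl(U(\rho)+\mu^2I(\rho)\bigr),
\label{Sph}\\
\bar u_i(x,r)\le C\bigl(\mu^mr^{-2m}+P(x,r)\bigr),\label{Ball}
\end{gather}
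where $C$ is independent of $\alpha$, $\rho$ and $r$. If $(x',\mu')$ is another
$i$-peak, and if $\varrho=\mu'+d(x,x')$ satisfies $\mu=o(\varrho)$, then
\begin{equation}\label{Sep}
(\mu')^m\varrho^{-2m}=O\bigl(P(x)\bigr).
\end{equation}
\end{cor}

\begin{proof}
If \eqref{Sph} failed, the quotient of its two sides would tend to infinity
along a subsequence, for some radii $\rho_\alpha$. Since $v\to U$ locally
uniformly, $\rho_\alpha\to+\infty$. This contradicts Theorem \ref{Key} with
$R=\rho_\alpha$. Integrating \eqref{Sph} and using \eqref{IP}, we get
\eqref{Ball}.

For \eqref{Sep} we take $R=r_0/\mu$. By \eqref{Lower}, $P(x)\ge c\mu^m$, and so
$E=O(\mu^mP(x))$. Let $b=\mu^{-m}U(d(x,\cdot)/\mu)$. The set
$\Omega=B_{x'}(\mu')\setminus B_x(\mu'/2)$ has volume at least $c(\mu')^n$. In
$\Omega$ we have $d(x,\cdot)\asymp\varrho$, $u_i\ge c(\mu')^{-m}$, and
$b\le C\mu^m\varrho^{-2m}=o((\mu')^{-m})$. Therefore
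$N\ge c(\mu/\mu')^{m+2}$ and $G\ge c(\mu/\varrho)^{2m}$ in
$\mu^{-1}\exp_x^{-1}(\Omega)$. It follows that
$\int_{B_R}GN\ge c(\mu\mu')^m\varrho^{-2m}$, and Theorem \ref{Key} gives
\eqref{Sep}.
\end{proof}

\section{Mean value estimates}\label{Mean}

In this section $n\ge3$, and we are given points $y_\alpha\to x_0$ and numbers
$\Psi_\alpha>0$ such that
\begin{equation}\label{Hyp}
P\le\Psi\ \hbox{ in }B_y(\tau),\qquad\hbox{where }\tau=r_0(1+\Psi)^{-1/m}.
\end{equation}
For a peak $(x,\mu)$ we write $\delta=\mu+d(x,y)$. We say that the peak
\emph{dominates at $y$} if $\delta=o(\tau)$ and $\Psi=o(\mu^m\delta^{-2m})$.

\begin{thm}[Mean Value Estimates]\label{Struct}
Assume \eqref{Hyp}. Up to a subsequence, for each $i$, either
$\bar u_i(y,s)\le C\Psi$ for all $s\in(0,r_0]$, or some $i$-peak dominates at
$y$. For any $i$-peak $(x,\mu)$ which dominates at $y$,
\begin{equation}\label{Dom}
\bar u_i(y,s)\le C\Bigl(\Psi+\frac{\mu^m}{(\delta+s)^{2m}}\Bigr)
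\quad\hbox{for all }s\in(0,r_0].
\end{equation}
\end{thm}

The proof uses two preliminary steps and the following splitting. Let
$B_{y'}(L\nu)\subset B_y(\tau/2)$. The Dirichlet Green's function of this ball
is at most $Cd^{2-n}$. By \eqref{Hyp}, the Green potential of
$\sum_jA^\alpha_{ij}u_j$ in the ball is $O(\Psi)$. After rescaling, with
$\hat g$ the rescaled metric, we have in $B_L$
\begin{equation}\label{Split}
u_i^{y',\nu}=v'+v'',\qquad\Delta_{\hat g}v'=(u_i^{y',\nu})^q,\qquad
|v''|\le C\nu^m\Psi .
\end{equation}

\begin{Step}\label{S1}
If $t=o(\tau)$ and $t^m\sup_{B_y(t)}u_i\ge1$, then, up to a subsequence, there
is an $i$-peak with $\delta=O(t)$.
\end{Step}

\begin{proof}[Proof of Step \ref{S1}]
If $u_i^{y,t}$ is locally bounded, we let $(y',\nu)=(y,t)$. If not,
$t^mu_i\to+\infty$ along a subsequence, at points within distance $O(t)$ of
$y$. We then apply (S) at these points, and let $y'=y^*$ and
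$\nu=u_i(y^*)^{-1/m}$. In both cases $\nu+d(y,y')=O(t)$, the functions
$u_i^{y',\nu}$ are locally bounded, and their supremum on $B_1$ is at least
$1$. Since $\nu^m\Psi\to0$, \eqref{Split} and elliptic theory show that a
subsequence converges locally uniformly to a nonzero nonnegative solution of
$\Delta V=V^q$. We conclude with \cite{CGS} and Lemma \ref{Peak}.
\end{proof}

\begin{Step}\label{S2}
If $s=s_\alpha\le r_0$ and $\Psi=o(\bar u_i(y,s))$, then, up to a subsequence,
there is an $i$-peak dominating at $y$ such that
$\bar u_i(y,s)=O(\mu^m(\delta+s)^{-2m})$.
\end{Step}

\begin{proof}[Proof of Step \ref{S2}]
By \eqref{Morrey}, $s^m\Psi\to0$. Also $\bar u_i(y,s)\le s^{-2}P(y)$, so that
$s\to0$. Thus $s=o(\tau)$. Let $t$ be the least number in $[s,\tau/2]$ with
$t^m\sup_{B_y(t)}u_i\ge1$, or $t=\tau/2$ if there is none. We claim that
\begin{equation}\label{Harn}
\bar u_i(y,s)\le C\bigl(\bar u_i(y,t)+\Psi\bigr).
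\end{equation}
This is clear if $t\le2s$. Otherwise $u_i^{y,t}\le1$ in $B_1$, and
\eqref{Split} gives $|\Delta_{\hat g}v'|\le|v'|+Ct^m\Psi$. By the local maximum
principle \cite[Theorem 9.20]{GT},
$$\sup_{B_{1/2}}|v'|\le C\bigl(\|v'\|_{L^1(B_1)}+t^m\Psi\bigr),$$
and \eqref{Harn} follows. In particular $\Psi=o(\bar u_i(y,t))$, and
$t=o(\tau)$ as before. Hence Step \ref{S1} applies, and gives an $i$-peak with
$\delta=O(t)$. Since $B_y(t)\subset B_x(t+\delta)$, \eqref{Ball} yields
$\bar u_i(y,t)\le C(\mu^mt^{-2m}+\Psi)$. Consequently the peak dominates at
$y$, and $\bar u_i(y,s)=O(\mu^mt^{-2m})$. It remains to note that
$\delta+s=O(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Struct}]
The alternative follows from Step \ref{S2}. Suppose that two $i$-peaks
$(x,\mu)$ and $(x',\mu')$ dominate at $y$, with $\mu\le\mu'$. Then
$\varrho=\mu'+d(x,x')\le\delta+\delta'$, and therefore
$$P(x)\le\Psi=o\bigl((\mu')^m\varrho^{-2m}\bigr).$$
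By \eqref{Sep}, $\varrho=O(\mu)$. So any two $i$-peaks dominating at $y$
satisfy $\mu\asymp\mu'$ and $\delta\asymp\delta'$. If \eqref{Dom} failed, the
quotient of its two sides would tend to infinity along a subsequence, for some
radii $s_\alpha$. Step \ref{S2} would give a second dominating $i$-peak with
$\mu^m(\delta+s)^{-2m}=o((\mu')^m(\delta'+s)^{-2m})$, which is impossible.
\end{proof}

\section{Selection of a scale}\label{Scale}

Here we assume that $n\ge5$. We look for a group of peaks of comparable size on
which the rest of the solution has a negligible effect through the coupling.

\begin{prop}\label{Good}
Let $n\ge5$, and suppose that $(\cU_\alpha)$ blows up at $x_0$. Up to a
subsequence, there are $y_\alpha\to x_0$, $\nu_\alpha\to0$ and $\cV\in\cP$ such
that $u_j^{y,\nu}\to V_j$ in $L^1_{loc}$ for all $j$, the convergence is
locally uniform when $V_j\not\equiv0$, and
\begin{equation}\label{Tail}
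\lim_{L\to+\infty}\ \limsup_{\alpha\to+\infty}
\int_{L\le|z|\le2\nu^{-7/10}}w^{y,\nu}|z|^{2-n}\,dz=0 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{Fub}, the integral in \eqref{Tail} is at most
\begin{equation}\label{Tail2}
C\nu^{m-2}\int_{L\nu}^{4\nu^{3/10}}s\,\bar w(y,s)\,ds .
\end{equation}
Suppose first that $n\ge7$. Applying (S) to $w$, we find $y\to x_0$ and
$\nu=w(y)^{-1/m}\to0$ such that $w^{y,\nu}\le2^m$ on larger and larger balls.
By elliptic theory and \cite{CGS}, a subsequence of $(u_j^{y,\nu})_j$ converges
locally uniformly to some $\cV\in\cP$. Since $m>2$, \eqref{Morrey} bounds
\eqref{Tail2} by $CL^{2-m}$. This settles the case $n\ge7$. From now on
$n\in\{5,6\}$, so that $3/2\le m\le2$.

\medskip\noindent(i) \emph{The functions $P$ are uniformly bounded near $x_0$.}
If not, (S) gives a subsequence and points $y\to x_0$ such that
$P(y)\to+\infty$ and \eqref{Hyp} holds with $\Psi=2^mP(y)$. We have
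$\int_0^\infty s\mu^m(\mu+s)^{-2m}ds=C\mu^{2-m}\le C$. Hence \eqref{Fub},
\eqref{Morrey} and Theorem \ref{Struct} give, for $0<\sigma\le r_0/2$,
$$P(y)\le P(y,\sigma)+C\sigma^{2-n}\le C\sigma^2P(y)+C+C\sigma^{2-n},$$
with $C$ independent of $\sigma$. For small $\sigma$ this is a contradiction.
So there is a constant $\Psi$ for which \eqref{Hyp} holds, for large $\alpha$,
with any sequence $y\to x_0$.

\medskip\noindent(ii) \emph{A maximal peak.} By (i) and Step \ref{S1}, there
exists at least one peak. For two peaks, of any components, write
$(x,\mu)\prec(x',\mu')$ if
$$\mu=o(\mu')\quad\hbox{and}\quad d(x,x')^2=o(\mu').$$
This relation is transitive. By (i) and \eqref{Sep}, it never holds between two
peaks of the same component. Hence a chain has at most $p$ elements. Among all
subsequences we choose one carrying a chain of the greatest possible length,
and we let $(y,\nu)$ be the last element of this chain.

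\medskip\noindent(iii) \emph{Conclusion.} We apply Theorem \ref{Struct} at $y$.
A peak $(x,\mu)$ which dominates at $y$ satisfies $d(x,y)^2=o(\mu)$. Since the
chain cannot be extended, $\mu=O(\nu)$. Thus
$\bar w(y,s)\le C(1+\nu^ms^{-2m})$, and \eqref{Tail2} is at most
$$C\nu^{m-7/5}+CL^{2-2m}.$$
This proves \eqref{Tail}. Now fix $j$. Up to a subsequence, there are two
cases. If a dominating $j$-peak satisfies $\mu\asymp\nu$ and $\delta=O(\nu)$,
then $u_j^{y,\nu}$ converges locally uniformly to some $U_{\lambda,a}$.
Otherwise Theorem \ref{Struct} gives $\nu^m\bar u_j(y,L\nu)\to0$ for each $L$,
that is, $u_j^{y,\nu}\to0$ in $L^1_{loc}$. The limit $\cV$ is nonzero because
$(y,\nu)$ is a peak.
\end{proof}

\noindent{\bf Remark 4.1:} If $\nu^{-7/10}$ is replaced by $\nu^{-\theta}$,
part (iii) needs $\theta<m/2$, while the next section needs $\theta>1/m$. The
two are compatible exactly when $(n-2)^2>8$.

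\section{Compactness}\label{Cpt}

For $p=1$, a priori bounds with no condition on the energy originate in the
work of Schoen \cite{Sch} on the Yamabe equation. Below the threshold they are
due to Li and Zhu \cite{LZ} when $n=3$, and to Druet \cite{Dru} when $n\ge4$.
Druet, Hebey and V\'etois \cite{DHV} obtained them for strongly coupled
systems, where the nonlinearity is $(\sum_ju_j^2)^{2/(n-2)}u_i$; see also Druet
and Hebey \cite{DH2}. There, all components of a bubble share one center and
one scale. This is not so for \eqref{Sys}, and the results we know for these
systems, in Hebey \cite{Heb1,Heb2} and in Druet and Hebey \cite{DH1}, concern
sequences of bounded energy. A related scalar result is the compactness theorem
of Premoselli and V\'etois \cite{PV1} for solutions with bounded negative part,
which holds when $n\ge7$. Our main theorem is the following.

\begin{thm}[Compactness]\label{Main}
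Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge5$, let $p\ge1$,
and let $A(\alpha):M\to M_p^s(\R)$ be continuous maps converging locally
uniformly to $A$. If $A(x_0)-c_nS_g(x_0)Id_p$ satisfies (N2), and in particular
if it satisfies (N1), then any sequence of nonnegative solutions of \eqref{Sys}
is uniformly bounded in a neighbourhood of $x_0$.
\end{thm}

\begin{proof}
Suppose that a sequence blows up at $x_0$, and let $y$, $\nu$ and $\cV$ be
given by Proposition \ref{Good}. Fix $i$ such that $V_i=U_{\lambda_i,a_i}$ is
nonzero, and let $(x,\mu)$ be the $i$-peak given by Lemma \ref{Peak}. We use
Section \ref{Int} with $R=\nu^{3/10}/\mu$. Since $\mu\asymp\nu$ and
$7(n-2)/10>2$, we have $R^{2-n}=o(\mu^2)$.

In $L^1_{loc}$, the functions $u_j^{x,\mu}$ converge to
$W_j=\lambda_i^mV_j(a_i+\lambda_i\,\cdot)$, with $W_i=U$. So
$f\to f_0=-\sum_jA_{ij}(x_0)W_j$. As $d(x,y)=O(\nu)$, \eqref{Tail} implies
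\begin{equation}\label{Tail3}
\lim_{L\to+\infty}\ \limsup_{\alpha\to+\infty}
\int_{B_R\setminus B_L}w^{x,\mu}U=0 .
\end{equation}
Hence $E\asymp\mu^2$ by \eqref{IP}. By Theorem \ref{Key}, up to a subsequence,
$\phi/\mu^2\to\psi$ in $L^1_{loc}$, with $\int\omega|\psi|<\infty$. Passing to
the limit in \eqref{Phi}, we find
$$\cL\psi=F,\qquad F=f_0-\gamma_0\,z\cdot\nabla U,\qquad
\gamma_0(z)=\frac{Ric_{x_0}(z,z)}{3|z|^2}.$$
We divide \eqref{Id} by $\mu^2$, drop the nonnegative terms $\beta$ and
$\int GN$, and pass to the limit. We have $\beta_0=o(\mu^2)$, and the tails of
the integrals are controlled by \eqref{Tail3} and by
$\int_{B_R}\omega|\phi|=O(\mu^2)$. We obtain
\begin{equation}\label{Ineq}
\int_{\R^n}FU\le(1-q)\int_{\R^n}U^q\psi .
\end{equation}

Let $\zeta$ be one of the functions $Z_1,\dots,Z_n$, or the function
$$U+\frac{Z_0}m=\frac{2U}{1+|z|^2/(n(n-2))}.$$
Then $|\zeta|+|z||\nabla\zeta|=O(|z|^{1-n})$. If we test $\cL\psi=F$ with
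$\zeta$ cut off between the radii $\rho$ and $2\rho$, the terms involving
derivatives of the cutoff are at most
$$C\rho^{-n-1}\int_{B_{2\rho}\setminus B_\rho}|\psi|=O(\rho^{-1/2}).$$
Hence $\int F\zeta=\int\psi\,\cL\zeta$. As $\cL(U+Z_0/m)=(1-q)U^q$, we deduce
with \eqref{Ineq} that
\begin{equation}\label{Obs}
\int_{\R^n}FZ_0\ge0,\qquad\int_{\R^n}FZ_k=0\quad\hbox{for }k=1,\dots,n .
\end{equation}

By parity, $\int\gamma_0(z\cdot\nabla U)Z_k=0$ for $k\ge1$. We also have
$$\int U\,z\cdot\nabla U=-\frac n2\int U^2,\qquad
\int(z\cdot\nabla U)^2=\frac{n(n^2-4)}{4(n-1)}\int U^2,$$
and the mean of $\gamma_0$ on spheres is $S_g(x_0)/(3n)$. It follows that
$$\int\gamma_0(z\cdot\nabla U)Z_0=c_nS_g(x_0)\int U^2=-c_nS_g(x_0)\int UZ_0 .$$
So \eqref{Obs} remains true with $F$ replaced by $-\sum_jQ_{ij}(x_0)W_j$. In
terms of $\cV$,
$$\sum_jQ_{ij}(x_0)\int V_j\bigl(mV_i+(z-a_i)\cdot\nabla V_i\bigr)\le0,\qquad
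\sum_jQ_{ij}(x_0)\int V_j\nabla V_i=0 .$$
The second relation allows us to drop $a_i$ from the first. The resulting
inequality also holds when $V_i\equiv0$. Summing over $i$ and using the
symmetry of $Q$, we get
$$0\ge\Bigl(m-\frac n2\Bigr)\int_{\R^n}\langle Q(x_0)\cV,\cV\rangle
=-\int_{\R^n}\langle Q(x_0)\cV,\cV\rangle .$$
This contradicts (N2), and the theorem is proved.
\end{proof}

With standard elliptic theory we get the global statement.

\begin{cor}
Let $M$ be compact, $n\ge5$, and suppose that $Q(x)$ satisfies (N2) for all
$x$. There are $\varepsilon,C>0$ such that every nonnegative solution of every
system like \eqref{Sys}, with a potential within $\varepsilon$ of $A$ in $C^0$,
is bounded by $C$ in $C^1$. If $A(\alpha)\to A$ in $C^{0,\theta}$ for some
$\theta\in(0,1)$, then every sequence of nonnegative solutions of \eqref{Sys}
has a subsequence converging in $C^2$.
\end{cor}

Condition (N2) passes to principal submatrices, and it is preserved when a
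nonnegative multiple of the identity is subtracted. The next proposition shows
that it is the weakest pointwise condition with these two properties for which
Theorem \ref{Main} can hold.

\begin{prop}
Let $n\ge5$, and let $T\in M_p^s(\R)$ fail (N2). There are a principal
submatrix $T_1$ of $T$, a number $\sigma\ge0$, and systems like \eqref{Sys} on
a Euclidean ball, with $A(0)=T_1-\sigma Id$, which have positive solutions
blowing up at $0$.
\end{prop}

\begin{proof}
Let $\sigma\ge0$ be the supremum over $\cP$ of
$\int\langle T\cV,\cV\rangle/\int\langle\cV,\cV\rangle$. Along a subsequence of
a maximizing sequence, group together the nonzero components $i,j$ for which
$\lambda_i/\lambda_j+\lambda_j/\lambda_i+|a_i-a_j|/\lambda_i$ stays bounded.
Components in different groups are asymptotically orthogonal in $L^2$, so one
group alone is maximizing. After a translation and a dilation, a subsequence
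converges. Thus the supremum is attained at some $\cV$. We delete the zero
components of $\cV$, call $T_1$ the corresponding submatrix, and set
$T_2=T_1-\sigma Id$.

By maximality, $(T_2\cV)_i$ is orthogonal to the $n+1$ derivatives $Z$ of $V_i$
with respect to $\lambda_i$ and $a_i$. Consider the space of continuous
functions which are $O((1+|z|)^{4-n})$. The operator
$\mathcal K\psi=\Delta^{-1}(qV_i^{q-1}\psi)$ is compact on this space, and by
Lemma \ref{Liou} the kernel of $Id-\mathcal K$ is spanned by the $Z$. By the
Fredholm alternative, the range of $Id-\mathcal K$ is the common kernel of the
functionals $\psi\mapsto\int V_i^{q-1}Z\psi$. It therefore contains
$\Delta^{-1}(T_2\cV)_i$. So there are functions $\psi_i$ with
$$\Delta\psi_i-qV_i^{q-1}\psi_i=-(T_2\cV)_i,\qquad
|\psi_i|+(1+|z|)|\nabla\psi_i|\le C(1+|z|)^{4-n}.$$
Let $u_i(x)=\mu^{-m}(V_i+\mu^2\psi_i)(x/\mu)$. For small $\mu$, these functions
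are positive in a fixed small ball. By Taylor's formula they solve
$\Delta u_i+(T_2\cU)_i+e_iu_i=u_i^q$, where $|e_i|\le C(\mu^2+|x|^2)$ and
$|\nabla e_i|\le C$. Along a sequence $\mu\to0$, the $e_i$ converge uniformly
to functions which vanish at $0$.
\end{proof}

\section{Dimensions three and four}\label{Low}

We first show that Theorem \ref{Main} fails when $n=3,4$. Hebey
\cite[Remark 1.1]{Heb1} observed that a nonzero component of a nonnegative
solution can vanish at a point. We insert a bubble at such a point. Bubbles at
the zeros of a sign-changing solution of a scalar equation were constructed, by
a different method, by Premoselli and V\'etois \cite{PV2}.

\begin{thm}[Blow-up Below the Threshold]\label{Example}
Let $M$ be the unit sphere of dimension $n\in\{3,4\}$, let $p=2$ and
$0<a<n(n-2)/4$, and let $\Sigma\subset M$ be finite and nonempty. There is a
smooth map $A$, arbitrarily close to $a\,Id_2$ in $C^\infty$, such that
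$A_{12}\not\equiv0$, $A$ is positive definite, $Q$ is negative definite, and
the following holds. For some $A(\alpha)\to A$ in $C^\infty$, the systems
\eqref{Sys} have solutions with positive components and bounded energy which
blow up at each point of $\Sigma$. There are also maps $A(\alpha)\to a\,Id_2$
in $C^\infty$ for which \eqref{Sys} has solutions with positive components and
unbounded energy.
\end{thm}

\begin{proof}
Here $q$ equals $5$ or $3$. Let $\vartheta$ be smooth, positive outside
$\Sigma$, and equal to $1-\cos d(x,\cdot)$ near each $x\in\Sigma$. For small
$\varepsilon>0$ set $u_1^0=\varepsilon\vartheta$, $u_2^0=a^{1/(q-1)}$, and
$$A_{11}=a,\qquad A_{12}=\frac{(u_1^0)^q-\Delta_gu_1^0-au_1^0}{u_2^0},\qquad
A_{22}=a-\frac{A_{12}u_1^0}{u_2^0}.$$
Then $(u_1^0,u_2^0)$ solves the system with potential $A$. We have $A_{12}>0$
on $\Sigma$, and $A\to a\,Id_2$ in $C^\infty$ as $\varepsilon\to0$. We fix
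$\varepsilon$.

We work near one point of $\Sigma$, in stereographic coordinates centered at
that point. By conformal invariance, the system becomes
$\Delta v_i+\sum_jb_{ij}v_j=v_i^q$ in $\overline{B}_{2\sigma}$, for some
$\sigma>0$, with smooth radial $b_{ij}$. Our solution becomes a radial solution
$(v_1^0,v_2^0)$, with $v_1^0\asymp r^2$ and $v_2^0>0$, where $r=|z|$. Let
$U_\mu=U_{\mu,0}$. We solve the radial initial value problem in the form
$$v_1=v_1^0+U_\mu+\phi_1,\qquad v_2=v_2^0+\phi_2,\qquad\phi_1(0)=\phi_2(0)=0 .$$
Put $h_1=\Delta\phi_1-qU_\mu^{q-1}\phi_1$ and $h_2=\Delta\phi_2$, so that
\begin{align*}
h_1&=v_1^q-U_\mu^q-(v_1^0)^q-qU_\mu^{q-1}\phi_1
-b_{11}(U_\mu+\phi_1)-b_{12}\phi_2,\\
h_2&=v_2^q-(v_2^0)^q-b_{12}(U_\mu+\phi_1)-b_{22}\phi_2 .
\end{align*}
Since $U_\mu^{q-2}\le Cr^{m-2}$, the product $U_\mu^{q-2}v_1^0$ is bounded.
Expanding the powers, we find that, as long as $e=|\phi_1|+|\phi_2|\le1$,
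$$|h_1|+|h_2|\le CU_\mu+C(1+r^{m-2})e .$$

The radial equation $\cL y=0$ has the solution $Z_0=O((1+r)^{2-n})$. By
reduction of order it has a second solution $Y=O(1+r^{2-n})$, and their
Wronskian is a nonzero multiple of $r^{1-n}$. For $s\le r$ we have
$$s^{n-1}\bigl(|Z_0(s)Y(r)|+|Z_0(r)Y(s)|\bigr)\le Cs .$$
Variation of constants and scaling give $|\phi_1(r)|\le C\int_0^rs|h_1|\,ds$,
with $C$ independent of $\mu$. The same inequality holds for $\phi_2$ and
$h_2$. As $s(1+s^{m-2})$ is integrable, Gronwall's lemma shows that for small
$\mu$ the solution exists up to $r=2\sigma$, with
$$e\le C\int_0^{2\sigma}sU_\mu\,ds\le C\mu^m\log(1/\mu).$$
On the other hand,
$$v_1^0+U_\mu\ge c\bigl(r^2+\mu^m(\mu+r)^{-2m}\bigr)\ge c\mu^{m/(m+1)} .$$
Thus $v_1$ and $v_2$ are positive for small $\mu$.

Let $\chi\in C_c^\infty(B_{2\sigma})$ be equal to $1$ near
$\overline B_\sigma$. We replace $v_i^0$ by $v_i^0+\chi(v_i-v_i^0)$. In the
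annulus $\sigma\le r\le2\sigma$, the new functions converge in $C^\infty$ to
the positive functions $v_i^0$ as $\mu\to0$. The error in the $i$th equation is
supported in this annulus. Dividing it by the $i$th component, we absorb it
into a correction of $A_{ii}$ which tends to $0$ in $C^\infty$. We do this at
each point of $\Sigma$. The resulting solutions are bounded in $L^{2^\star}$,
hence in $W^{1,2}$, and each point of $\Sigma$ contributes $\int U^{2^\star}$
to $\int u_1^{2^\star}$ in the limit. The last assertion follows by a diagonal
argument, with $\mathrm{card}\,\Sigma\to+\infty$.
\end{proof}

\noindent{\bf Remark 6.1:} For $n=4$ these examples satisfy all the assumptions
of \cite[Theorem 9.1]{Heb1}, with its condition (A1). So pseudo-compactness
cannot be improved to compactness there. Like the notion of compactness in
\cite{Heb1}, the examples involve a converging sequence of potentials. We do
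not decide whether a single fixed potential can produce blow-up below the
threshold when $n=3,4$.

\medskip Compactness is restored when the coupling terms are nonpositive,
whether or not the limit system is fully coupled.

\begin{thm}[Cooperative Systems]\label{Coop}
Assume that the $-A(\alpha)$ are cooperative. If $n=4$ and $Q_{ii}(x_0)<0$ for
all $i$, then no sequence of solutions of \eqref{Sys} blows up at $x_0$. If
$n=3$, $M$ is compact, and $Q_{ii}<0$ in $M$ for all $i$, then any sequence of
solutions of \eqref{Sys} is uniformly bounded.
\end{thm}

\begin{proof}
Suppose that there is blow-up at $x_0$. Replacing $g$ by $\varphi^{q-1}g$ and
$\cU$ by $\cU/\varphi$, where $\varphi>0$, multiplies $A(\alpha)-c_nS_gId_p$ by
$\varphi^{1-q}$. This preserves the hypotheses, so we may assume that
$Ric_{x_0}=0$. Applying (S) to $w$, as in the proof of Proposition \ref{Good},
we get an $i$-peak $(x,\mu)$ for some $i$. By the sign of the coupling,
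$f^-\le Cv$. Then \eqref{Sph} gives
$I(\rho)\le C\int_{B_\rho}U^2+C\mu^2\rho^2I(\rho)$. Hence there is $r_1>0$ such
that
\begin{equation}\label{Icoop}
I(\rho)\asymp\int_{B_\rho}U^2\quad\hbox{uniformly for }\mu\rho\le r_1 .
\end{equation}

Let $n=4$, $\ell=\log(1/\mu)$ and $R=\mu^{-1}\ell^{-1/4}$. Then
$E\asymp\mu^2\ell$, $\beta_0=o(E)$, and $\gamma\to0$ uniformly in $B_R$. By
\eqref{Id} and Theorem \ref{Key}, $\int_{B_R}Gf\le o(\ell)$. Now
$\Delta_gu_i+\Lambda u_i\ge u_i^q$, so the proof of \eqref{Lower} gives
$v\ge cU$. Since $A_{ii}(x_0)<0$, we get $f\ge cU$ in $B_R$. Thus
$\int_{B_R}Gf\ge c\ell$, a contradiction.

Let $n=3$. For some $\varepsilon>0$ and all large $\alpha$, the operator
$L_\varepsilon=\Delta_g+S_g/8-\varepsilon$ satisfies
$L_\varepsilon u_i\ge u_i^5$. Testing with the first eigenfunction shows that
$L_\varepsilon$ is coercive, and then so is $L_0$. Their Green's functions
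satisfy
$$\cG_\varepsilon(x_0,y)=\frac1{4\pi d(x_0,y)}+\mathfrak m_\varepsilon+o(1)
\quad\hbox{as }y\to x_0 .$$
The positive mass theorem of Schoen and Yau \cite{SY}, see also Lee and Parker
\cite{LP}, gives $\mathfrak m_0\ge0$. As in \cite{LZ}, we deduce that
$$\mathfrak m_\varepsilon=\mathfrak m_0
+\varepsilon\int_M\cG_0(x_0,\cdot)\cG_\varepsilon(x_0,\cdot)\,dv_g>0 .$$
Fix a small $r>0$, and let $R=r/\mu$. Since $\int U^5=4\pi\sqrt3$, Green's
representation formula gives
$\mu^{-1/2}u_i\ge4\pi\sqrt3\,\cG_\varepsilon(x_0,\cdot)-o(1)$ on
$\partial B_x(r)$. Also $U(R)=(\sqrt3+o(1))\mu/r$. Hence
$\beta-\beta_0\ge(c-o(1))\mu$, with $c$ independent of $r$. On the other hand,
$E\asymp\mu$, and \eqref{Id}, \eqref{Icoop} and Theorem \ref{Key} give
$\beta-\beta_0\le Cr\mu+o(\mu)$, with $C$ independent of $r$. For small $r$
this is a contradiction.
\end{proof}

Finally we extend the four-dimensional pseudo-compactness in
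\cite[Theorem 9.1]{Heb1}, below the threshold, to all compact manifolds and all
energies.

\begin{thm}[Pseudo-compactness]\label{Pseudo}
Let $M$ be compact and $n=4$. Assume that $\Delta_g+A$ is coercive and that
$Q(x)$ satisfies (N1) for all $x$. Then any sequence of nonzero solutions of
\eqref{Sys} satisfies $\liminf\int_Mw_\alpha\,dv_g>0$.
\end{thm}

We argue by contradiction, and suppose that $\eta=\int_Mw\,dv_g\to0$. Here
$m=1$ and $q=3$. We take $r_0$ uniform on $M$, and peaks may converge to any
point of $M$. Let $\Psi=\max_MP$, so that \eqref{Hyp} holds for any converging
sequence $y$. We have $c\eta\le\Psi\le C\sigma+\sigma^{-2}\eta$ for all small
$\sigma$, by \eqref{Fub} and \eqref{Morrey}. Thus $\Psi\to0$. If $\cG$ is the
inverse of $\Delta_g+1$, then
\begin{equation}\label{Rep}
u_j=\cG(u_j^3)+h_j,\qquad
h_j=\cG\Bigl(u_j-\sum_kA^\alpha_{jk}u_k\Bigr)=O(\Psi).
\end{equation}
By \eqref{Lower}, every peak satisfies $\mu\log(1/\mu)=O(\Psi)$. We first
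improve this.

\begin{Step}\label{S3}
Every peak satisfies $\mu\log(1/\mu)=o(\Psi)$.
\end{Step}

\begin{proof}[Proof of Step \ref{S3}]
If not, there is a peak $(y,\nu)$, with $y\to x_0$, such that
$\Psi\asymp\nu\ell$, where $\ell=\log(1/\nu)$. Then every peak has
$\mu=O(\nu)$. Call a peak \emph{major} if $\mu\asymp\nu$ and
$d(x,y)=o(\ell^{-1/2})$. We pass to a subsequence for which the set $J$ of
indices $j$ having a major $j$-peak $(x_j,\mu_j)$ is maximal. This set is not
empty. We may assume that, for $i,j\in J$,
$$\frac{\mu_j}\nu\to\lambda_j>0,\qquad
\frac{\log(1/\rho_{ij})}\ell\to\kappa_{ij}\in[0,1],\qquad
\hbox{where }\rho_{ij}=\nu+d(x_i,x_j).$$
Let $b_j=\mu_j^{-1}U(d(x_j,\cdot)/\mu_j)$ for $j\in J$, let $b_j=0$ otherwise,
and let $r=\ell^{-1/4}$. We claim that, up to a subsequence, for $i\in J$ and
all $j$,
\begin{equation}\label{Approx}
\int_{B_{x_i}(r)}|u_j-b_j|\,b_i\,dv_g=o(\nu^2\ell).
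\end{equation}
Put $e(s)=s^{-4}\int_{B_{x_i}(s)}|u_j-b_j|$. By \eqref{Fub}, it suffices to
show that $\int_\nu^{2r}se(s)\,ds=o(\nu\ell)$. We apply Theorem \ref{Struct} at
$x_i$. If $j\notin J$, a $j$-peak dominating at $x_i$ has
$d(x,x_i)=o(\ell^{-1/2})$, and so $\mu=o(\nu)$ by the maximality of $J$. Then
$e(s)\le C\Psi+o(\nu)s^{-2}$, which is enough.

Let $j\in J$. Then $(x_j,\mu_j)$ dominates at $x_i$, and hence
\begin{equation}\label{Rough}
e(s)\le C\Psi+C\nu(\rho_{ij}+s)^{-2}.
\end{equation}
Let $t=t_\alpha$ satisfy $\nu=o(t)$ and $t=o(\ell^{-1/2})$. By \eqref{Rep},
$u_j\ge(1-o(1))b_j$ on $\partial B_{x_j}(t)$. For the peak $(x_j,\mu_j)$ and
$R=t/\mu_j$, \eqref{IP} gives $\mu_j^2I(R)=o(R^{-2})$. So \eqref{Id} and
Theorem \ref{Key} give $\beta\le(1+o(1))\beta_0$. Together these two bounds
show that $\int_{\partial B_{x_j}(t)}|u_j-b_j|=o(\nu t)$ for any such $t$. We
integrate over the radii in $[\sqrt{\nu t},t]$, and use \eqref{Ball} for the
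inner ball. This gives $\int_{B_{x_j}(t)}|u_j-b_j|=o(\nu t^2)$. Therefore
$e(s)=o(\nu s^{-2})$ uniformly for $\ell\rho_{ij}\le s\le1/\ell$. By
\eqref{Rough}, the other values of $s$ contribute
$O(\Psi r^2+\nu\log\ell)=o(\nu\ell)$. This proves \eqref{Approx}.

Now we use \eqref{Id} for the peak $(x_i,\mu_i)$, with $R=r/\mu_i$. We have
$E\asymp\nu^2\ell$ and $\beta_0=o(E)$. By Theorem \ref{Key},
$$\mu_i^2\int_{B_R}Gf\le
\mu_i^2\int_{B_R}\gamma\,(z\cdot\nabla U)\bigl(v-U(R)\bigr)+o(\nu^2\ell).$$
By \eqref{Approx} we may replace each $u_j$ by $b_j$. For $j\in J$,
$$\int_{B_{x_i}(r)}b_ib_j\,dv_g
=\bigl(128\pi^2\lambda_i\lambda_j\kappa_{ij}+o(1)\bigr)\nu^2\ell ,$$
and the terms containing $U(R)$ are $O(\nu^2)$. Moreover
$z\cdot\nabla U\sim-2U$ at infinity, and the spherical means of $\gamma$ tend
to $S_g(x_0)/12$. Since $c_4=1/6$ and $\kappa_{ii}=1$, we obtain
$\sum_{j\in J}Q_{ij}(x_0)\lambda_i\lambda_j\kappa_{ij}\ge0$. Summing over $i$,
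$$\int_0^1\sum_{\kappa_{ij}>t}Q_{ij}(x_0)\lambda_i\lambda_j\,dt\ge0 .$$
For $0<t<1$, the triangle inequality shows that $\kappa_{ij}>t$ is an
equivalence relation on $J$. By (N1), each class gives a negative contribution
to the sum. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Pseudo}]
By Step \ref{S3}, Theorem \ref{Struct} and \eqref{Fub}, any sequence of points
$y$ has a subsequence along which $P(y,\sigma)\le(C\sigma^2+o(1))\Psi$ for all
$\sigma\le r_0/2$. Hence
\begin{equation}\label{Equi}
\lim_{\sigma\to0}\ \limsup_{\alpha\to+\infty}\
\Psi^{-1}\max_MP(\cdot,\sigma)=0 .
\end{equation}
Since $P\le P(\cdot,\sigma)+\sigma^{-2}\eta$, it follows that
$\Psi\asymp\eta$. Integrating \eqref{Sys}, we also get $\int_Mu_j^3=O(\eta)$.
So, up to a subsequence, $u_j^3/\eta$ converges weakly to a measure
$\Gamma_j\ge0$. By \eqref{Equi}, we may assume that $h_j/\eta$ converges
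uniformly to a continuous function $H_j$. Then $u_j/\eta$ converges in $L^1$ to
the lower semicontinuous function $v_j=\cG\Gamma_j+H_j$, and
$$\Delta_gv_j+\sum_kA_{jk}v_k=\Gamma_j,\qquad\sum_j\int_Mv_j\,dv_g=1 .$$

Let $x_0$ be in the support of $\Gamma_j$. If the sequence $u_j$ were bounded
near $x_0$, it would tend to $0$ uniformly near $x_0$ by \eqref{Rep}, and
$\Gamma_j$ would vanish there. So Step \ref{S1} provides a $j$-peak converging
to $x_0$. We divide \eqref{Ball} by $\eta$, and use Step \ref{S3} and
\eqref{Equi}. We find that the mean of $v_j$ over $B_{x_0}(\sigma)$ tends to
$0$ with $\sigma$. By lower semicontinuity, $v_j(x_0)\le0$.

In particular $\cG\Gamma_j$ is bounded on the support of $\Gamma_j$. Thus the
$\Gamma_j$ have finite energy, and the $v_j$ belong to $W^{1,2}$. We conclude
that
$$\int_M\Bigl(\sum_j|\nabla v_j|^2+\sum_{j,k}A_{jk}v_jv_k\Bigr)dv_g
=\sum_j\int_Mv_j\,d\Gamma_j\le0 .$$
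This contradicts the coercivity of $\Delta_g+A$.
\end{proof}

\end{document}
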